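\documentclass[twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\title{The Extent of Relativity of Causal Structure in Quantum Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The statistics of two quantum devices can be explained by taking either
device as the cause of the other, or both as effects of a common cause.
We determine how much of this freedom survives in an arbitrary finite
network of devices joined by wires of given dimensions. A new assignment
of inputs and outputs reproduces every experiment if and only if it
creates no new collider, that is, no new pair of wires entering the same
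device. Otherwise it fails for almost every experiment with enough
outcomes. For a single informationally complete experiment we give a
necessary and sufficient test. We also measure the failure. If $k$ wires
must be removed to eliminate the new colliders and all wires have
dimension $d$, the worst-case fidelity of the new description lies
between $d^{-2k}$ and $d^{-\lceil k/8\rceil}$, whatever the size of the
network. On trees the worst-case relative entropy is exactly $k\log d$.
\end{abstract}
\maketitle

A joint distribution of two classical variables can be factorized in
either order, so it does not tell cause from effect. With more variables
some directions do leave a trace in the statistics, and a theorem of
Verma and Pearl says which ones \cite{VP}. Quantum theory has a
counterpart of the first fact. Zaopo \cite{Zaopo} showed that the
probabilities of an experiment with two devices can be computed by
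observers who assume three different causal structures, and called this
\emph{relativity of causal structure}. The underlying isomorphism is due
to Leifer \cite{Leifer,LS}. For more devices, a sufficient condition for
reversing all arrows is known \cite{Pienaar}. Arbitrary changes of
direction are possible if causal cycles are admitted \cite{FMV}. Examples
from tensor networks show that without cycles some changes are impossible
\cite{Wu}. Here we give a complete answer for acyclic networks with given
wire dimensions.

We begin by extending the operational framework of \cite{Zaopo} to any
number of devices. We then state a transformation rule and prove that,
for an informationally complete experiment, it succeeds whenever any
description with the new directions exists (Theorem~\ref{single}). Next
we classify the causal structures (Theorem~\ref{class}) and estimate the
distance between any two with the same wires (Theorem~\ref{gap}). The
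last part treats no-signalling, wires of larger dimension, and the
relation to earlier work.

\subsection{Operational framework}

\begin{definition}
A \emph{network} $N$ is a finite set $V$ of devices with a set of
directed wires forming no directed cycle. A wire $e$ joins two devices
and carries a system of finite dimension $d_e\ge2$. Parallel systems are
merged, so two devices share at most one wire. The \emph{size} of $N$ is
$\prod_e d_e$. A \emph{reorientation} $N'$ of $N$ is a network with the
same devices, wires and dimensions, and possibly other directions.
\end{definition}

We write $\In(v)$ and $\Out(v)$ for the wires entering and leaving $v$ in
$N$, and $\In'(v)$, $\Out'(v)$ for those in $N'$. A wire is
\emph{reversed} if its directions in $N$ and $N'$ differ. Reversing all
wires gives $N^{\rm rev}$. A source has no inputs and a sink has no
outputs. A \emph{causal order} is a total order of the devices in which
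every wire points forward. A set of devices is \emph{initial} if no wire
enters it from outside.

An \emph{experiment} on $N$ assigns to each device $v$ a quantum
instrument from its inputs to its outputs, with finitely many outcomes
$x_v$ \cite{Fritz}. States and channels are instruments with one outcome.
Attach a copy of $\mathbb C^{d_e}$ to each end of each wire, and
represent a map $\mathcal M$ by its Choi operator
$\sum_{ij}|i\rangle\langle j|\otimes\mathcal M(|i\rangle\langle j|)$. An
instrument is then a family of operators on the wire ends at $v$ with
\begin{equation}\label{norm}
J_v^{x}\ge0,\qquad \Tr_{\Out(v)}\bar J_v=I_{\In(v)},
\end{equation}
where $\bar J_v=\sum_xJ_v^x$. Put $|\Omega_e\rangle=\sum_i|ii\rangle$ on
the two ends of $e$, and $|\Omega\rangle=\bigotimes_e|\Omega_e\rangle$.
Composing the instruments gives \cite{CDP}
\begin{equation}\label{born}
p(x)=\langle\Omega|\bigotimes_{v\in V}J_v^{x_v}|\Omega\rangle .
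\end{equation}
The directions of the wires appear only in (\ref{norm}). We will use the
identities
\begin{equation}\label{slide}
\begin{split}
(X\otimes Y)|\Omega_e\rangle&=(I\otimes YX^T)|\Omega_e\rangle,\\
\langle\Omega_e|X\otimes Y|\Omega_e\rangle&=\Tr[XY^T].
\end{split}
\end{equation}
Let $\Q(N)$ be the set of distributions of experiments on $N$, with
arbitrary finite outcome sets.

An experiment is \emph{complete} if, for each $v$, the operators $J_v^x$
span all operators on the wire ends at $v$. An example is the following
\emph{reference experiment}. Independently on each wire $e$, the sender
prepares one of $d_e^2$ linearly independent states, chosen uniformly,
and records which. The receiver measures a POVM with $d_e^2$ linearly
independent elements. Device $v$ then has $m_v=\prod_{e\ni v}d_e^2$
outcomes.

\subsection{Relativity of Causal Structure in Networks}

Let an observer $O$ describe an experiment by $N$. A second observer $O'$
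sees the same devices and wires, but assumes a reorientation $N'$.

\begin{definition}
We have \emph{relativity of causal structure} from $N$ to $N'$ if
$\Q(N)\subseteq\Q(N')$. Two networks are \emph{equivalent} if they have
the same set of distributions.
\end{definition}

\begin{definition}
A \emph{collider} is a pair of distinct wires $u\to w\leftarrow v$,
whether or not $u$ and $v$ are joined by a wire. A collider of $N'$ is
\emph{new} if it is not a collider of $N$.
\end{definition}

The definition in \cite{Zaopo} also asks that the operators of $O'$ be
determined by those of $O$. The next rule provides such a determination.

\medskip
\noindent\textbf{Transformation Rule} --
\emph{Visit the devices from last to first in a causal order of $N'$. On
arrival at $v$, each $f\in\Out'(v)$ has already received a density matrix
$G_f$. Form the positive operator}
\begin{equation}\label{B}
B_v=\Tr_{\Out'(v)}\Big[\bar J_v\Big(I\otimes
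\bigotimes_{f\in\Out'(v)}G_f^T\Big)\Big].
\end{equation}
\emph{The rule fails unless}
\begin{equation}\label{test}
B_v=\lambda_v\bigotimes_{e\in\In'(v)}G_e
\end{equation}
\emph{for some $\lambda_v>0$ and density matrices $G_e$, which are then
unique. If it never fails, it succeeds, and $O'$ uses}
\begin{equation}\label{new}
J_v'^{\,x}=\lambda_v^{-1}A_vJ_v^xA_v
+\delta_{x,x_0}(I-\Pi_v)\otimes\omega_v ,
\end{equation}
\begin{equation}
A_v=\bigotimes_{e\in\In'(v)}G_e^{-1/2}\otimes
\bigotimes_{f\in\Out'(v)}(G_f^T)^{1/2}.
\end{equation}

Here inverses are taken on the support, $P_e$ is the support projector of
$G_e$, and $\Pi_v=\bigotimes_{e\in\In'(v)}P_e$. Further, $x_0$ is a fixed
outcome of $v$ and $\omega_v$ is the maximally mixed state on $\Out'(v)$.
Empty tensor products equal $1$. Success depends only on the averaged
operators $\bar J_v$.

\begin{theorem}\label{single}
Let $p$ be the distribution of an experiment on $N$.

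(a) If the rule succeeds for $N'$, then (\ref{new}) is an experiment on
$N'$ with distribution $p$.

(b) Suppose the experiment is complete. Let $M$ be any network on $V$, of
size at most that of $N$, with $p\in\Q(M)$. Then $M$ is a reorientation
of $N$ and the rule succeeds for it.
\end{theorem}

We need one constraint obeyed by all experiments. For $U\subseteq
W\subseteq V$, let $r(U,W)$ be the rank of the marginal $p(x_W)$, seen as
a matrix with rows $x_U$ and columns $x_{W\setminus U}$.

\begin{lemma}\label{rank}
If $p\in\Q(M)$ and $W$ is initial in $M$, then $r(U,W)\le\prod_e d_e^2$,
the product being over the wires of $M$ between $U$ and $W\setminus U$.
\end{lemma}

\begin{proof}
The marginal is produced by the devices in $W$ alone, with the wires
leaving $W$ discarded. In (\ref{born}) for this smaller network, expand
$|\Omega_e\rangle\langle\Omega_e|=\sum_{ij}|i\rangle\langle j|\otimes
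|i\rangle\langle j|$ on each wire between $U$ and $W\setminus U$. Each
term is a function of $x_U$ times a function of $x_{W\setminus U}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Suppose the rule has arrived at $v$, and let $W$ be the set of devices
before $v$. Sum (\ref{born}) over the outcomes of the last device, then
of the one before it, and so on down to $v$. By (\ref{slide}) the sum at
$u$ produces $B_u$, which for $u>v$ splits as in (\ref{test}). Hence
\begin{equation}\label{marg}
p(x_W)=\Big(\prod_{u>v}\lambda_u\Big)
\Tr\Big[Y\bigotimes_{u\in W}J_u^{x_u}\Big],
\end{equation}
\begin{equation}\label{Y}
Y=\bigotimes_{e\text{ inside }W}|\Omega_e\rangle\langle\Omega_e|
\otimes B_v^T\otimes\bigotimes_fG_f^T .
\end{equation}
Here $f$ runs over the wires from $W$ to devices after $v$, and the
transposed operators act on the ends lying in $W$. In particular
$B_v\ne0$. So the rule fails at $v$ exactly when $B_v$ is not a tensor
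product over $\In'(v)$. If the rule succeeds, the case $W=\emptyset$
gives $\prod_v\lambda_v=1$.

(a) By (\ref{B}) and (\ref{test}),
$\Tr_{\Out'(v)}[A_v\bar J_vA_v]=\lambda_v\Pi_v$. Thus (\ref{new})
satisfies (\ref{norm}) for $N'$ and defines a distribution $p'$. By
(\ref{slide}), $\bigotimes_vA_v|\Omega\rangle=\bigotimes_v\Pi_v
|\Omega\rangle$. Dropping the second, positive, term of (\ref{new}) gives
\begin{equation}\label{proj}
p'(x)\ge\langle\Omega|\bigotimes_v\Pi_vJ_v^{x_v}\Pi_v|\Omega\rangle .
\end{equation}

We remove the projectors $\Pi_v$ one at a time, from the first device to
the last. When $v$ is reached, each $f\in\Out'(v)$ still has $P_f$ at its
other end. By (\ref{slide}) we may therefore exchange $J_v^x$ with
$RJ_v^xR$, where $R=\bigotimes_{f\in\Out'(v)}P_f^T$. Since
$R\le c\bigotimes_fG_f^T$ for some $c>0$,
\[
0\le\Tr_{\Out'(v)}[RJ_v^xR]\le cB_v .
\]
So $RJ_v^xR$ is supported within $\Pi_v\otimes I$, and removing $\Pi_v$
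changes nothing. The right side of (\ref{proj}) is thus $p(x)$. Both $p$
and $p'$ sum to one, so they are equal.

(b) Completeness says that $X\mapsto(\Tr[XJ_u^x])_x$ is injective for
each $u$. Hence, whenever $p(x_W)$ is proportional to
$\Tr[Y\bigotimes_{u\in W}J_u^{x_u}]$, the rank $r(U,W)$ equals the
operator Schmidt rank of $Y$ between $U$ and $W\setminus U$.

Let $c_N(U)$ be the sum of $\log d_e$ over the wires of $N$ with exactly
one end in $U$, and define $c_M(U)$ likewise. Taking
$Y=|\Omega\rangle\langle\Omega|$ gives $\log r(U,V)=2c_N(U)$. By
Lemma~\ref{rank}, $c_M(U)\ge c_N(U)$ for all $U$. The sum of $c(\{v\})$
over $v$ is twice the logarithm of the size. So the sizes are equal, and
$c_M(\{v\})=c_N(\{v\})$ for each $v$. With $d_{uv}=1$ for a missing wire,
\[
c(\{u,v\})=c(\{u\})+c(\{v\})-2\log d_{uv}.
\]
It follows that $d^M_{uv}\le d^N_{uv}$ for all pairs. Equal sizes force
equality throughout, so $M$ is a reorientation $N'$.

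Suppose the rule fails at $v$. An operator that factorizes between each
single wire and the rest is a full tensor product. So $B_v$ has operator
Schmidt rank $s\ge2$ between some $e\in\In'(v)$ and the other inputs. Let
$u$ be the other end of $e$. No other input of $v$ comes from $u$, so
(\ref{Y}) gives
\[
r(\{u\},W)=s\prod_{f\ni u,\ f\text{ inside }W}d_f^2 .
\]
Since $W$ is initial in $N'$, this contradicts Lemma~\ref{rank}.
\end{proof}

Two cases of Theorem~\ref{single} have a simple form. For $N^{\rm rev}$
the rule runs forward in $N$, and $B_v$ is the output of the averaged
channel of $v$ on the input $\bigotimes_fG_f$. Thus \emph{a complete
experiment has a time-reversed description if and only if, starting from
the sources, each averaged channel maps the product of its incoming
states to a product state of its outputs}. Second, \emph{a complete
experiment has a description in every reorientation if and only if each
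$\bar J_v$ is a tensor product over the wires of $v$}. This condition
clearly makes the rule succeed. It is necessary because some
reorientation has $v$ as a sink, and there $B_v=\bar J_v$.

We now ask which reorientations work for all experiments.

\begin{theorem}\label{class}
For a reorientation $N'$ of $N$ the following are equivalent:

(i) $\Q(N)\subseteq\Q(N')$;

(ii) $N'$ has no new collider;

(iii) the rule succeeds for every experiment on $N$.

\noindent Moreover, fix outcome sets with at least $m_v$ elements at each
$v$. If $N'$ has a new collider, the experiments on $N$ with
$p\in\Q(N')$ form a set of Lebesgue measure zero.
\end{theorem}

The measure is taken in the affine hull of the convex set (\ref{norm}).
We will repeatedly use the following observation. If $u\to w\leftarrow v$
is a new collider, then in $N$ its wires form a chain or a fork. So in
$N$ they can be used to give $u$ and $v$ a common random value, drawn at
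the start of the chain or at the centre of the fork.

\begin{proof}
Assume (ii). For each $v$, either $\In'(v)$ is a single reversed wire or
$\In'(v)\subseteq\In(v)$. We show inductively that the rule does not fail
and puts $G_e=I/d_e$ on every wire that is not reversed. In the first
case $B_v$ acts on one wire, so (\ref{test}) holds. In the second case no
wire of $\Out(v)$ is reversed, so these wires carry $I/d_e$. By
(\ref{norm}), tracing them in (\ref{B}) leaves a multiple of
$I_{\In(v)}$. Tracing the rest of $\Out'(v)$ gives
\begin{equation}\label{flat}
B_v=I_{\In'(v)}\Big/\prod_{f\in\Out(v)}d_f .
\end{equation}
This proves (iii), and (iii) implies (i) by Theorem~\ref{single}(a).

It remains to prove the last claim, which also shows that (i) implies
(ii). Let $u\to w\leftarrow v$ be new. Use its two wires to give $u$ and
$v$ a common uniform bit, and run the reference experiment on all other
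wires. The outcome sets are large enough for this. Let $W$ be the set of
devices before $w$ in a causal order of $N'$. It contains $u$ and $v$.
The marginal on $W$ is a product of independent factors, so
\[
r(\{u\},W)=2\prod_{f\ni u,\ f\text{ inside }W}d_f^2 .
\]
Choose a nonzero minor of this order. By Lemma~\ref{rank} it vanishes on
$\Q(N')$. By (\ref{born}) it is a polynomial in the $J_v^x$. It is
nonzero at one experiment, so its zero set has measure zero.
\end{proof}

Call a device with two or more inputs a \emph{junction}. Deleting all
wires that enter junctions leaves disjoint trees, each directed away from
a root that is a source or a junction. Let $T_s$ be the set of devices in
the tree of the source $s$.

\begin{corollary}\label{equiv}
Two networks on $V$ are equivalent if and only if they have the same
wires, dimensions and colliders. The class of $N$ has $\prod_s|T_s|$
members, obtained by moving each source $s$ to any device of $T_s$. With
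outcome sets as in Theorem~\ref{class}, the distribution of almost every
experiment on $N$ determines this class.
\end{corollary}

\begin{proof}
Given equivalent networks, apply Theorem~\ref{single}(b) to the reference
experiment of the one with larger or equal size. It shows that they are
reorientations of each other. Theorem~\ref{class} now gives the first
claim.

A network with the same colliders has the same junctions, with the same
inputs. It directs each remaining tree with at most one input per device,
hence away from a root. A junction must stay the root of its tree. No
deleted wire enters $T_s$, so any choice of root in $T_s$ creates neither
a collider nor a cycle.

Finally, completeness fails only where all maximal minors of some matrix
of Choi coefficients vanish, and it holds for the reference experiment.
So almost every experiment is complete. For almost every experiment, the
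smallest networks reproducing $p$ are therefore exactly the
reorientations with no new collider. They have the wires of $N$, and the
union of their colliders is the set of colliders of $N$.
\end{proof}

We next measure how badly $O'$ fails when there are new colliders. Let
$k$ be the least number of wires whose removal from both networks leaves
no new collider. Suppose $\In'(w)$ has $i_w$ wires, $r_w$ of them
reversed. One must remove either all the reversed ones or all but one
wire. Hence
\begin{equation}
k=\sum_wk_w,\qquad k_w=\min(r_w,i_w-1),
\end{equation}
with $k_w=0$ if $i_w=0$. Let $F(p,p')=(\sum_x\sqrt{p(x)p'(x)})^2$ be the
fidelity and $S(p\|p')$ the relative entropy. Define
\begin{equation}
\begin{split}
\delta_F&=\sup_{p\in\Q(N)}\ \inf_{p'\in\Q(N')}[-\log F(p,p')],\\
\delta_S&=\sup_{p\in\Q(N)}\ \inf_{p'\in\Q(N')}S(p\|p'),
\end{split}
\end{equation}
where $p'$ has the same outcome sets as $p$.

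\begin{theorem}\label{gap}
Let $d_-$ and $d_+$ be the smallest and largest wire dimensions. Then
\begin{equation}\label{general}
\lceil k/8\rceil\log d_-\le\delta_F\le\delta_S\le2k\log d_+ .
\end{equation}
If the wires form a forest, then
\begin{equation}\label{forest}
k\log d_-\le\delta_S\le k\log d_+ ,
\end{equation}
and this lower bound holds even if the wires of $N'$ are given arbitrary
finite dimensions.
\end{theorem}

The total variation distance is at least $1-\sqrt F$. A single new
collider thus costs at least $1-2^{-1/2}$ in total variation, however
large the network. For a forest with equal dimensions and $k=1$, the
lower bound in (\ref{general}) is attained.

The proof uses distributions built from \emph{keys}. A key is a uniform
random variable assigned to two devices, its holders. Different keys are
independent, and the outcome of a device is the list of keys it holds.

\begin{lemma}\label{keys}
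Let $p$ be built from keys, and let $M$ be any network on $V$ with a
causal order. Let $D_v$ be the total input dimension of $v$ in $M$. Let
$n_v$ be the number of joint values of the keys whose later holder is
$v$. Then every $p'\in\Q(M)$ satisfies
\[
F(p,p')\le\prod_v\min(1,D_v/n_v).
\]
\end{lemma}

\begin{proof}
Number the devices $1,\dots,n$. Given the earlier outcomes, device $j$
measures a fixed POVM $\{E_j^x\}$ on some state. Therefore
\begin{equation}\label{nayak}
p'(x_j|x_{<j})\le\Tr E_j^{x_j}=D_j\,q_j(x_j),
\end{equation}
where $q_j$ is a probability distribution.

After step $j$, call a key closed if both holders are at most $j$, and
open if exactly one is. The values $c$ of the closed keys and $o$ of the
open keys fix $x_{\le j}$. Put
\[
a_j(o)=\sum_c\sqrt{p'(x_{\le j}(c,o))}.
\]
Then $a_0=1$ and $F=a_n^2/\prod_jn_j$. It suffices to prove
$\|a_j\|^2\le\min(D_j,n_j)\|a_{j-1}\|^2$ in the Euclidean norm.

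Write $x_j=(s,t)$, where $s$ lists the keys closed at step $j$ and $t$
those opened at step $j$. Let $o$ now list the keys that stay open, and
$c$ those closed earlier. With $x_{<j}=x_{<j}(c,o,s)$,
\[
a_j(o,t)=\sum_{s,c}\sqrt{p'(x_{<j})}\sqrt{p'(s,t|x_{<j})},
\]
where terms with $p'(x_{<j})=0$ are omitted. By (\ref{nayak}) and the
Cauchy--Schwarz inequality,
\[
a_j(o,t)^2\le D_j\Big(\sum_sa_{j-1}(o,s)^2\Big)\Big(\sum_sq_j(s,t)\Big).
\]
Summing over $o$ and $t$ gives the bound with $D_j$. On the other hand,
$\sum_tp'(s,t|x_{<j})\le1$. The triangle inequality for vectors indexed
by $t$ then gives
\begin{align*}
\sum_ta_j(o,t)^2&\le\Big(\sum_sa_{j-1}(o,s)\Big)^2\\
&\le n_j\sum_sa_{j-1}(o,s)^2 .
\end{align*}
Summing over $o$ gives the bound with $n_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Jensen's inequality gives $-\log F\le S$. Fix a causal order of $N'$.

\emph{Upper bounds.} Remove $k$ wires so that no new collider remains.
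Given an experiment on $N$, let the sender of each removed wire discard
its system, and let the receiver use a maximally mixed state. The
resulting distribution $p_0$ lies in $\Q(N')$, by Theorem~\ref{class}
applied to the two reduced networks. In (\ref{born}) this operation
replaces $|\Omega_e\rangle\langle\Omega_e|$ by $(I\otimes I)/d_e$. Since
$|\Omega_e\rangle\langle\Omega_e|\le d_e\,I\otimes I$, we get $p\le
d_+^{2k}p_0$ pointwise. Hence $S(p\|p_0)\le2k\log d_+$.

In a forest each wire separates its two ends. For each $x$ we then have
$p(x)=\Tr[XY^T]\le\Tr X\,\Tr Y$, with positive operators $X$, $Y$
obtained by contracting the two sides. Each removal now costs a factor
$d_e$, so $p\le d_+^kp_0$.

\emph{General lower bound.} At each $w$, choose
$\min(r_w,\lfloor i_w/2\rfloor)\ge k_w/2$ disjoint pairs in $\In'(w)$,
each containing a reversed wire. This gives at least $k/2$ new colliders
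with no wire in common. Write each as $u\to w\leftarrow v$ with $u<v$.
Given $T\subseteq V$, keep the collider if $w\in T$ and $v\notin T$. For
uniformly random $T$ this has probability $1/4$. So we can fix a $T$ that
keeps at least $\lceil k/8\rceil$ of them.

For each kept collider, give $u$ and $v$ a key with $d_-$ values. For
each wire $e$ in no kept collider, give its ends a key with $d_e$ values.
This distribution lies in $\Q(N)$. If $v\notin T$, no wire of $\In'(v)$
belongs to a kept collider. Hence $n_v=D_vd_-^{\,t_v}$, where $t_v$
counts the kept colliders whose later sender is $v$. Since
$\sum_{v\notin T}t_v\ge\lceil k/8\rceil$, Lemma~\ref{keys} gives $F\le
d_-^{-\lceil k/8\rceil}$.

\emph{Lower bound for forests.} At each $w$ with $k_w>0$, choose $k_w$
reversed wires in $\In'(w)$ and one further wire of $\In'(w)$. At most
one of them enters $w$ in $N$. So in $N$ they can deliver a common
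uniform variable $g_w$, with $d_-$ values, to their $k_w+1$ other ends.
Take the $g_w$ independent, and let $x_v$ list the variables so assigned
to $v$. This defines $p\in\Q(N)$.

Let $C_v$ be the set of earlier devices that are connected to $v$,
ignoring directions, through devices earlier than $v$. For any experiment
with the directions of $N'$, the marginal on an initial set factorizes
over its connected components. So $p'(x_v|x_{<v})=p'(x_v|x_{C_v})$,
whatever the dimensions. If $v$ holds $g_w$, then $w>v$. No other holder
of $g_w$ lies in $C_v$, since the wires would then contain a loop through
$w$. Thus under $p$ the outcome $x_v$ is independent of $x_{C_v}$. With
$H$ the Shannon entropy under $p$, Gibbs' inequality gives
\begin{align*}
S(p\|p')&=-H(x)-\sum_v\mathbb E_p\log p'(x_v|x_{C_v})\\
&\ge\sum_vH(x_v)-H(x)=k\log d_- . \qedhere
\end{align*}
\end{proof}

\subsection{Discussion and related work}

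The theorem of \cite{Zaopo} concerns the path $\mathcal A-\mathcal
T-\mathcal B$, where the middle device has one outcome. Its three
observers use the two chains and the fork. These are the three
orientations without a collider, and they form one class in
Corollary~\ref{equiv}. In general, by the same corollary, $N$ is
equivalent to $N^{\rm rev}$ exactly when it is a disjoint union of
directed paths.

We next consider no-signalling. Suppose that each device $v$ in a set $C$
chooses its instrument according to a free local setting $s_v$.

\begin{corollary}
All conditional distributions $p(x|s)$ obtainable on $N$ are obtainable
on $N'$ if and only if there is no new collider and no wire of $\Out(v)$
is reversed for any $v\in C$.
\end{corollary}

\begin{proof}
Under these conditions $\In'(v)\subseteq\In(v)$ for $v\in C$, so $B_v$ is
given by (\ref{flat}) for every setting. No $G_e$ or $\lambda_v$ then
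depends on the settings, and (\ref{new}) depends only on the local one.
Conversely, a new collider is excluded by experiments that ignore the
settings. If a wire $v\to u$ with $v\in C$ is reversed, then $v$ can
signal to $u$ in $N$ but not in $N'$.
\end{proof}

Thus no-signalling is only one of two obstructions, and the other is
present even when nothing is controlled. A classical analogue of this
corollary is in \cite{HB}.

So far the two observers have agreed on the dimensions. For forests this
assumption is unnecessary, by Theorem~\ref{gap}. For time reversal we can
also say what happens without it. Let $\Q_\infty(N)$ be the union of
$\Q(N)$ over all finite wire dimensions.

\begin{theorem}\label{large}
(a) $\Q_\infty(N)\subseteq\Q_\infty(N^{\rm rev})$ if and only if each
connected component of $N$ has exactly one sink.

(b) Let $N$ be the grid $\{1,\dots,L\}^2$, $L\ge2$, with qubit wires from
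$(i,j)$ to $(i+1,j)$ and to $(i,j+1)$. Every $p\in\Q(N)$ is reproduced on
the reversed grid with wires of dimension $16^L$. For some $p\in\Q(N)$,
reaching fidelity $F_0$ on the reversed grid requires a wire of dimension
at least $F_02^{L-1}$.
\end{theorem}

\begin{proof}
(a) Two sinks with a common ancestor can share a random bit, whereas in
$N^{\rm rev}$ they are independent sources. So the inclusion forces each
device to lead to exactly one sink. This sink is the same for both ends
of a wire, hence throughout a component. Conversely, in $N^{\rm rev}$ a
unique sink can draw all outcomes of its component and distribute them.

(b) For each $i<L$, let $(i,i)$ draw a bit and send it along straight
lines to $(L,i)$ and $(i,L)$, which output it. These routes share no
wire. In the reversed grid the devices with a coordinate equal to $L$
form an initial set. It consists of the corner $(L,L)$ and two arms, each
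fed by one wire from the corner. Merge each arm into one device. The arms
hold a key with $2^{L-1}$ values, and Lemma~\ref{keys} gives the lower
bound.

For the upper bound, purify each $\bar J_v$ with an ancilla of dimension
$16$. The instrument becomes an isometry followed by a POVM on the
ancilla, because every decomposition of $\bar J_v$ into positive
operators arises from such a POVM \cite{HJW}. Merge the isometries with
first coordinate $i$ into one device $\mathcal A_i$. Send their ancillas
to a device $\mathcal B_i$ that measures the product POVM. Reversing the
path $\mathcal A_1\to\dots\to\mathcal A_L$ creates no collider. The rule
puts a maximally mixed $G_e$ on each wire $\mathcal A_i\to\mathcal B_i$,
so it leaves the POVMs unchanged. Now place the transformed $\mathcal
A_i$ at $(i,L)$. Pass its ancillas along $(i,L)\to(i,L-1)\to\cdots$, each
device measuring its own. No wire needs dimension above $16^L$.
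\end{proof}

We now compare these results with earlier ones. In the Verma--Pearl
theorem \cite{VP}, a collider matters only if its two senders are not
adjacent. The same criterion governs Bayesian networks of density
operators defined by conditional independence \cite{LZ}. Here a wire is a
hidden system of bounded dimension, and every collider matters. For
instance, the six acyclic orientations of a triangle are equivalent as
Bayesian networks, but form three classes in Corollary~\ref{equiv}.

Pienaar \cite{Pienaar} proved, in a related model, that all arrows can be
reversed for layered processes that preserve the maximally mixed state
and are probed by symmetric informationally complete instruments. In our
setting, averaged channels that preserve the maximally mixed state are
one case in which the rule succeeds. Theorem~\ref{single} gives a
necessary and sufficient condition, for every reorientation. Ferradini,
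Mazzola and Vilasini \cite{FMV} pass between causal models and undirected
tensor networks. For a new choice of directions they test the given
tensors by a partial trace, and add self-loops where the test fails. We
keep the network acyclic and let $O'$ choose arbitrary new operators. Our
impossibility results exclude all such choices.

The constructive step, Theorem~\ref{single}(a), adapts known techniques
to instruments. On a chain, (\ref{new}) is the Petz map \cite{Petz}, or
the Bayesian inversion of \cite{Leifer,LS}, up to transposition. Moving a
source within $T_s$ corresponds to moving the orthogonality centre of an
isometric tensor network \cite{ZP}. The backward sweep corresponds to the
gauge propagation studied by Jiang and Ueda \cite{JU}. Wu \emph{et al.}
\cite{Wu} showed that the orientation of such a network affects which
states it represents. They identified the corner bottleneck used in
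Theorem~\ref{large}(b), with the bound $2^{L-1}$ for exact representation
of a state. That theorem adds a bound at any fidelity, and an upper bound
with the same order of growth in qubits per wire.

Our main contributions are the converse in Theorem~\ref{single}(b), the
classification in Theorem~\ref{class} and its corollaries, and the
distance estimates in Theorem~\ref{gap}. Among the tools, rank
constraints are familiar from classical causal inference \cite{STD}, and
completeness plays the role of injectivity for tensor networks
\cite{Molnar}. Inequality (\ref{nayak}) is the observation behind Nayak's
bound \cite{Nayak}.

Three questions are not settled here. First, our necessity proofs use
enough outcomes at the devices. If some devices are required to be
silent, more networks may become equivalent. Second, for unbounded
dimensions we have treated only forests and time reversal. The general
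problem involves further quantum effects \cite{CW}. Third, we do not
claim that the constants $1/8$ and $2$ in (\ref{general}) are optimal.

\subsection{Conclusion}

For finite quantum networks with given wire dimensions, two observers can
account for the same experiments exactly when they agree on the
colliders. They may disagree only on the position of each source within
its tree. Every other direction is fixed by the statistics of almost
every experiment with enough outcomes, without any intervention. An
observer who introduces new colliders loses, in the worst case, a
fidelity factor exponential in the number of wires needed to remove them.
In this setting, the symmetry between causal structures proposed in
\cite{Zaopo} is therefore the freedom to move the sources.

\begin{thebibliography}{99}
\bibitem{VP} T. Verma and J. Pearl, Equivalence and synthesis of causal
models, in \emph{Proc. 6th Conference on Uncertainty in Artificial
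Intelligence} (1990); M. Frydenberg, Scand. J. Stat. \textbf{17}, 333
(1990).
\bibitem{Zaopo} M. Zaopo, Relativity of causal structure in quantum
theory, arXiv preprint (October 2011).
\bibitem{Leifer} M. S. Leifer, Phys. Rev. A \textbf{74}, 042310 (2006).
\bibitem{LS} M. S. Leifer and R. W. Spekkens, Phys. Rev. A \textbf{88},
052130 (2013).
\bibitem{Pienaar} J. Pienaar, A time-reversible quantum causal model,
arXiv:1902.00129.
\bibitem{FMV} C. Ferradini, G. Mazzola and V. Vilasini, Emergent causal
order and time direction: bridging causal models and tensor networks,
arXiv:2603.12283.
\bibitem{Wu} Y. Wu, Z. Dai, S. Anand, S.-H. Lin, Q. Yang, L. Wang,
F. Pollmann and M. P. Zaletel, Alternating and Gaussian fermionic
isometric tensor network states, arXiv:2502.10695.
\bibitem{Fritz} T. Fritz, Commun. Math. Phys. \textbf{341}, 391 (2016).
\bibitem{CDP} G. Chiribella, G. M. D'Ariano and P. Perinotti, Phys. Rev.
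A \textbf{80}, 022339 (2009).
\bibitem{HB} A. Hauser and P. B\"uhlmann, J. Mach. Learn. Res.
\textbf{13}, 2409 (2012).
\bibitem{HJW} L. P. Hughston, R. Jozsa and W. K. Wootters, Phys. Lett. A
\textbf{183}, 14 (1993).
\bibitem{LZ} S. Lauritzen and P. Zwiernik, Bayesian networks of density
operators, arXiv:2607.27876.
\bibitem{Petz} D. Petz, Q. J. Math. \textbf{39}, 97 (1988).
\bibitem{ZP} M. P. Zaletel and F. Pollmann, Phys. Rev. Lett.
\textbf{124}, 037201 (2020).
\bibitem{JU} Z. Jiang and H. Ueda, Isometrization of tensor network
states via gauge propagation, arXiv:2606.22816.
\bibitem{STD} S. Sullivant, K. Talaska and J. Draisma, Ann. Stat.
\textbf{38}, 1665 (2010).
\bibitem{Molnar} A. Molnar, J. Garre-Rubio, D. P\'erez-Garc\'ia,
N. Schuch and J. I. Cirac, New J. Phys. \textbf{20}, 113017 (2018).
\bibitem{Nayak} A. Nayak, Optimal lower bounds for quantum automata and
random access codes, in \emph{Proc. 40th IEEE Symposium on Foundations of
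Computer Science} (1999).
\bibitem{CW} D. Centeno and E. Wolfe, Phys. Rev. A \textbf{112}, 042206
(2025).
\end{thebibliography}

\end{document}
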